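# The radius of convergence of multipole expansions and the Rayleigh hypothesis in three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The field scattered by an obstacle is a sum of outgoing multipoles outside the circumscribing sphere. The Rayleigh hypothesis asserts that this sum converges down to the inscribed sphere. For a real-analytic star-shaped obstacle in three dimensions it is shown that the radius of convergence is at most a number determined by the central plane sections of the obstacle. When the radial function is a finite sum of spherical harmonics, the bound is the exact radius. This holds at every frequency and for every incident plane wave on a sound-soft or perfectly conducting body, and for all but at most two directions on a sound-hard body. No symmetry or smallness is assumed. A corresponding criterion is proved for doubly periodic gratings. It gives the limit 0.592… predicted by Hill and Celli for the doubly sinusoidal surface.

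## 1. Introduction

Expansions in outgoing waves are the standard way to represent a scattered field. They are guaranteed to converge only outside a sphere, or above a plane, that clears the scatterer. Rayleigh [1] used such an expansion all the way down to a corrugated surface, and the assumption that this is legitimate carries his name. Its validity depends on the outermost singularity of the field continued into the scatterer.

The two-dimensional problem is well understood. Petit and Cadilhac [2] showed that the hypothesis fails for the profile $h\cos y$ when $h>0.448$, and Millar [3] showed that it holds below that value. Millar [4] and van den Berg and Fokkema [5] treated general profiles by relating the singularities of the field to those of the Schwarz function of the boundary; see also [6]. These arguments depend on complex variables in the plane.

Much less is established in three dimensions. Hill and Celli [7] obtained a limit of validity for a doubly sinusoidal surface from a saddle-point analysis. Kyurkchan, Sternin and Shatalov [8] review methods for locating singularities by complex characteristics. Exact radii are available for separable shapes such as spheroids [9]. Recent convergence results concern collections of spheres [10] and Newtonian potentials [11], whose source density is given. We know of no theorem that gives the radius of convergence for a three-dimensional scatterer without symmetry.

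In this paper we determine that radius for all obstacles with polynomial radial function, and bound it for all analytic star-shaped obstacles. The upper bound starts from Green's formula tested against regular waves, as in Waterman's null-field method [12]. The resulting equations contain derivatives only of the product of the field and the test wave, and this gains one power of the multipole order. The lower bound develops the device of [2], which is to continue the boundary condition to complex points.

The problem and the results are stated in §2, and the proofs are in §3. Explicit examples are given in §4, limitations are discussed in §5, and §6 concludes.

## 2. The problem and its solution

### 2.1 Problem overview

The obstacle is
$$D=\{\rho\omega:\ \omega\in S^2,\ 0\le\rho<r(\omega)\},$$
where $r>0$ is real-analytic. Its boundary is $\Gamma$, with outward normal $\nu$. The total field is $U=u^i+u$. The scattered field $u$ solves $\Delta u+k^2u=0$ outside $D$, with $k>0$, and satisfies the Sommerfeld radiation condition.

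We consider three boundary conditions, each written as $B_1U=0$. The operator $B_2$ supplies the remaining Cauchy data.

| obstacle | $B_1U$ | $B_2U$ |
|---|---|---|
| sound-soft | $U$ | $\partial_\nu U$ |
| sound-hard | $\partial_\nu U$ | $U$ |
| perfect conductor | $(\nu\times U,\ \operatorname{div}U)$ | $(\nu\cdot U,\ \nu\times\operatorname{curl}U)$ |

In the acoustic cases $u^i=e^{ikd\cdot x}$ with $d\in S^2$. For the conductor, $U$ is the electric field and $u^i=p\,e^{ikd\cdot x}$, with $p\ne0$ and $p\cdot d=0$. Vector fields are expanded in Cartesian components. All three problems are uniquely solvable [13].

### 2.2 Basic equations

Normalize the spherical Hankel and Bessel functions by
$$H_\ell(\rho)=\frac{ik^{\ell+1}h^{(1)}_\ell(k\rho)}{(2\ell-1)!!},\qquad J_\ell(\rho)=\frac{(2\ell+1)!!\,j_\ell(k\rho)}{k^\ell}.$$
Then $\rho^2(H_\ell J_\ell'-J_\ell H_\ell')=2\ell+1$, and
$$H_\ell(\rho)=\frac{e^{ik\rho}}{\rho^{\ell+1}}\sum_{m=0}^{\ell}\frac{(-ik\rho)^m}{m!}\prod_{q=0}^{m-1}\frac{2\ell-2q}{2\ell-q}.\tag{1}$$
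The functions $\rho^{\ell+1}H_\ell$ and $\rho^{-\ell}J_\ell$ are entire and tend to 1 locally uniformly as $\ell\to\infty$. In particular, they and their derivatives are bounded on bounded sets, uniformly in $\ell$.

Outside the circumscribing sphere,
$$u(\rho\omega)=\sum_{\ell\ge0}H_\ell(\rho)\,c_\ell(\omega),\qquad R:=\limsup_{\ell\to\infty}\|c_\ell\|^{1/\ell}.\tag{2}$$
Here $c_\ell$ is a spherical harmonic of degree $\ell$, and $\|\cdot\|$ is the norm of $L^2(S^2)$. Since $\sup|c_\ell|\le\sqrt{2\ell+1}\,\|c_\ell\|$, the series converges locally uniformly for $\rho>R$. It diverges in $L^2$ on every sphere of radius less than $R$.

Thus $R$ is the least radius outside which the distant field continues as a solution. By analyticity along rays, the sum equals $u$ wherever $\rho>R$ and $\rho\ge r(\omega)$. We say that the *Rayleigh hypothesis* holds if (2) converges on and outside the inscribed sphere.

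Let $Q=\{\omega\in\mathbb C^3:\omega\cdot\omega=1\}$ be the complex sphere. For an orthonormal pair $e=(e_1,e_2)$ in $\mathbb R^3$, put
$$\omega_e(\theta)=e_1\cos\theta+e_2\sin\theta,\qquad Z_e(\theta)=r(\omega_e(\theta))\,e^{i\theta},\qquad \theta=s+it\in\mathbb C/2\pi\mathbb Z .$$
For real $\theta$, $Z_e$ traces the section of $\Gamma$ by the plane of $e$.

A *contour* for $e$ is a piecewise smooth Jordan curve $\gamma$ in $\{t>0\}$ that goes once round the cylinder. We require that $r$ continue holomorphically to a neighbourhood in $Q$ of $\omega_e(\mathcal A)$, where $\mathcal A$ is the closed annulus between $\gamma$ and the real circle. Define
$$m(e)=\inf_\gamma\,\max_\gamma|Z_e|,\qquad a_*=\max_e m(e).\tag{3}$$
A contour for $e$ is also a contour for nearby pairs. Hence $m$ is upper semicontinuous, and the maximum is attained.

### 2.3 Summary of main results

The first theorem guarantees convergence, and the second shows that the guarantee is exact.

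**Theorem 1.** *For every real-analytic $r>0$, each of the three boundary conditions, every $k>0$ and every incident plane wave, $R\le a_*$.*

**Theorem 2.** *For every $k>0$, the equality $R=a_*$ holds in each of the following cases.*

1. *The obstacle is sound-soft, $r$ extends holomorphically to all of $Q$, and $d$ is arbitrary.*
2. *The obstacle is a perfect conductor, $r$ is a polynomial, and $d$ and $p$ are arbitrary.*
3. *The obstacle is sound-hard, $r$ is a polynomial, and $d$ is arbitrary apart from at most one pair of opposite directions.*

*In these cases the Rayleigh hypothesis holds if $a_*<\min r$ and fails if $a_*>\min r$.*

The third theorem concerns a sound-soft grating $z=f(y)$, $y\in\mathbb R^2$. Here $f$ is a real trigonometric polynomial with period lattice $\Lambda$. Let $\Lambda^*$ be the reciprocal lattice, and let $\gamma_\xi=(k^2-|\xi|^2)^{1/2}$ have non-negative real and imaginary parts. The incident wave is $e^{i\alpha\cdot y-i\gamma_\alpha z}$ with $|\alpha|<k$. Above the grating,
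$$u=\sum_{\xi\in\alpha+\Lambda^*}c_\xi\,e^{i\xi\cdot y+i\gamma_\xi z},\qquad z_c:=\limsup_{|\xi|\to\infty}\frac{\log|c_\xi|}{|\xi|}.\tag{4}$$
The series converges absolutely for $z>z_c$, and its terms are unbounded for $z<z_c$. On $\mathbb C^2/\Lambda$ put
$$\Phi(y)=\operatorname{Re}f(y)-|\operatorname{Im}y| .$$
Let $\Omega_b$ be the union of those components of $\{\Phi>b\}$ that meet the real torus. Let $z_*$ be the infimum of the $b$ for which $\Omega_b$ is bounded.

**Theorem 3.** *For every $k>0$ and $|\alpha|<k$ we have $z_c\ge z_*$, with equality if $z_*<\min f$. Hence (4) converges down to the bottom of the grooves if $z_*<\min f$, and does not if $z_*>\min f$.*

## 3. Proofs of Theorems 1, 2 and 3

### 3.1 Theorem 1: convergence outside the sphere of radius $a_*$

Fix $a>a_1>a_*$. We show that
$$A(u):=\sup_\ell a^{-\ell}\|c_\ell\|$$
is finite. By compactness, each pair $e$ can be assigned a contour $\gamma_e$, taken from a finite list, on which
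$$|r|<a_1e^{t},\qquad t\ge t_0>0.\tag{5}$$
We may also assume that $r$ and its first two derivatives are bounded on these contours, uniformly in $e$.

Let $\Pi_N$ be the projection onto spherical harmonics of degree $N$. Constants $C$ do not depend on the degrees.

#### A bound from great circles

**Lemma 1.** *Let $j\ge0$ be an integer and let $G$ be analytic on $S^2$. Suppose that each $G\circ\omega_e$ continues holomorphically up to $\gamma_e$, and satisfies $|G|\le Be^{jt}$ there. Then, for every spherical harmonic $Y$ of degree $N-j$,*
$$\|\Pi_N(GY)\|\le C(1+j)B\|Y\|.$$

*Proof.* Move the integral for the Fourier coefficients of $G\circ\omega_e$ to $\gamma_e$, reversing $e_2$ for the coefficients of the opposite sign. The coefficients of order $|m|\ge j$ are then at most $CBe^{-(|m|-j)t_0}$.

The same bound holds for $\tilde G(\theta)$, the mean of $G(\omega_e(\theta))$ over all $e_2\perp e_1$. This is an even function of $\theta$, and with $P_L$ the Legendre polynomial,
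$$(\Pi_LG)(e_1)=(L+\tfrac12)\int_0^\pi\tilde G(\theta)P_L(\cos\theta)\sin\theta\,d\theta .$$
The modes $|m|<L$ of $\tilde G$ form a polynomial in $\cos\theta$ of degree less than $L$, and contribute nothing. Therefore
$$|\Pi_LG|\le C(1+L)Be^{-(L-j)t_0}\qquad(L\ge j).$$
Summing over $L\ge j$ shows that $G$ is uniformly within $C(1+j)B$ of a polynomial of degree less than $j$. The product of that polynomial with $Y$ is annihilated by $\Pi_N$. ∎

#### A family of scattering problems

We connect the obstacle to free space. Choose a smooth $\psi\ge0$, not identically zero, supported in a ball about the origin of radius less than $\min(a,\min r)$. For $\lambda\in\mathbb C$, seek a radiating field $u_\lambda$ outside $D$ and a field $W$ inside $D$. With $U=u^i+u_\lambda$, they must satisfy
$$\begin{aligned}&\Delta W+(k^2+i\lambda\psi)W=0&&\text{in }D,\\&B_1W=(1+\lambda)B_1U,\qquad B_2W=(1-\lambda)B_2U&&\text{on }\Gamma .\end{aligned}\tag{6}$$
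At $\lambda=0$ a solution is $u_0=0$, $W=u^i$. At $\lambda=1$ a solution is $u_1=u$, $W=0$.

The boundary form in Green's first identity is
$$\beta(V,W)=\int_\Gamma V\partial_\nu W\qquad\text{or}\qquad\beta(V,W)=\int_\Gamma\big[(\nu\times V)\cdot\operatorname{curl}W+(\nu\cdot V)\operatorname{div}W\big],$$
in the scalar and vector cases respectively. Each term pairs a $B_1$ datum of one field with a $B_2$ datum of the other. In both cases
$$\beta(V,W)-\beta(W,V)=\int_\Gamma(V\cdot\partial_\nu W-W\cdot\partial_\nu V).\tag{7}$$
For vectors the integrands on the two sides differ by $\nu_i\partial_m(V_iW_m-W_iV_m)$, which integrates to zero by Stokes' theorem. Repeated indices are summed.

**Lemma 2.** *There are $\eta\in(0,1]$ and $\delta\in(0,a/4)$ with the following properties. For $\lambda$ within $2\eta$ of $[0,1]$, problem (6) has a unique solution, which is holomorphic in $\lambda$. The function $\rho\mapsto u_\lambda(\rho\omega)$ continues holomorphically to a neighbourhood of $|\rho-r(\omega)|\le4\delta$, continuously in $(\rho,\omega,\lambda)$.*

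*Proof.* Freeze the coefficients at a point of $\Gamma$. In the vector case, the conditions of order zero cancel the tangential derivatives in the conditions of order one. The conditions then decouple into the sound-soft type for the tangential components and the sound-hard type for the normal component.

For a decaying exponential solution with exterior and interior amplitudes $X$ and $X'$, each scalar problem reads
$$X'=(1\pm\lambda)X,\qquad X'=-(1\mp\lambda)X.$$
This forces $X=X'=0$, so the complementing condition holds for every $\lambda$. Truncate the exterior by the Dirichlet-to-Neumann condition on a large sphere. Then (6) is a holomorphic family of Fredholm problems. The index is zero, because at $\lambda=0$ it is the free-space problem with prescribed jumps, which is uniquely solvable.

Let $0<\lambda\le1$, and let $(v,W)$ solve the homogeneous problem. By (7), $\operatorname{Im}\beta(\bar v,v)=k\|v_\infty\|^2$, where $v_\infty$ is the far-field pattern. Green's identity in $D$ gives
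$$(1-\lambda^2)k\|v_\infty\|^2=\operatorname{Im}\beta(\bar W,W)=-\lambda\int_D\psi|W|^2 .$$
Thus $\psi W=0$, and $W=0$ by unique continuation. Then $B_1v=0$, so $v_\infty=0$, and $v=0$ by Rellich's lemma. The family is therefore invertible near $[0,1]$. Its solution is smooth up to $\Gamma$ and holomorphic in $\lambda$.

Now regard $\operatorname{Re}\lambda$ and $\operatorname{Im}\lambda$ as two further independent variables. Near the interface, both $U$ and $W$ solve $(\Delta_x+\Delta_\lambda+k^2)F=0$. The calculation above verifies the complementing condition for this problem too.

Flatten the interface and reflect one side onto the other. We obtain a smooth solution of an elliptic system with analytic coefficients and analytic complementing boundary conditions. Such a solution is analytic up to the boundary [14, §§6.6–6.7]; the reflection is as in [15]. Compactness gives a uniform $\delta$, after decreasing $\eta$. ∎

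#### The equation for the amplitudes

Apply Green's second identity in $D$ to $W$ and $V=J_N(\rho)Y(\omega)$. Here $Y$ is a spherical harmonic of degree $N$, multiplied by a constant vector in the case of the conductor. Substituting (6) and using (7) gives
$$-i\lambda\int_D\psi\,V\cdot W=\int_\Gamma(V\cdot\partial_\nu U-U\cdot\partial_\nu V)+\lambda\int_\Gamma\nu_i\,\partial_mT_{im}.\tag{8}$$
In the sound-soft and sound-hard cases $T_{im}=\mp\delta_{im}UV$ respectively. For the conductor,
$$T_{im}=U_iV_m+V_iU_m-\delta_{im}\,U\cdot V .$$
The incident wave contributes nothing to the first integral on the right of (8). Moving that integral to a large sphere shows that it equals $-(2N+1)\int_{S^2} c_N\cdot Y$.

Let $\nabla$ now denote the gradient on $S^2$, and put $g=r\omega-\nabla r$. On $\Gamma$ we have
$$\nu\,dS=r\,g\,d\omega,\qquad r\,\partial_mF=g_m\partial_\rho F+\nabla_m(F|_\Gamma).$$
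Integration by parts on the sphere therefore gives
$$\int_\Gamma\nu_i\partial_mF\,dS=\int_{S^2}\big[g_ig_m\,\partial_\rho F+(2\omega_mg_i-\nabla_mg_i)F\big]_{\rho=r(\omega)}\,d\omega .$$
Only radial derivatives of $F$ remain, and they do not act on $Y$. Hence (8) becomes
$$c_N(\lambda)+\frac{\lambda}{2N+1}\,\Pi_N\mathcal L(J_Nu_\lambda)=b_N(\lambda),\tag{9}$$
where
$$\mathcal LF=\big[p_1\partial_\rho F+p_0F\big]_{\rho=r(\omega)},$$
$$(2N+1)\,b_N=i\lambda\,\Pi_N\!\int\psi WJ_N\,\rho^2d\rho-\lambda\,\Pi_N\mathcal L(J_Nu^i).$$
The coefficients $p_0,p_1$ are polynomials in $\omega$, $r$ and the first two derivatives of $r$. For the conductor they are matrices.

For $\lambda$ within $\eta$ of $[0,1]$,
$$\|b_N(\lambda)\|\le Ca^N.\tag{10}$$
For the first term of $b_N$ this follows from the support of $\psi$. For the second, when $N\ge1$, (5) gives $|\mathcal L(J_Nu^i)|\le CN(a_1e^t)^{N-1}$ on the contours. Lemma 1 then applies with $j=N$ and $Y=1$.

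#### The main estimate

For a radiating field $v$ that has the continuation described in Lemma 2, put
$$M(v)=\sup\{|v(\rho\omega)|:\ \omega\in S^2,\ |\rho-r(\omega)|\le4\delta\}.$$

**Lemma 3.** *If $A=A(v)$ and $M=M(v)$ are finite, then*
$$\|\Pi_N\mathcal L(J_Nv)\|\le C_0\,a^N(A+M),$$
*with $C_0$ independent of $N$ and $v$.*

*Proof.* Let $c_\ell$ be the amplitudes of $v$. We treat the terms $\ell\le N$ and the remainder separately.

For $j=N-\ell\ge0$ we have $\mathcal L(J_NH_\ell c_\ell)=Gc_\ell$, where $G=\mathcal L(J_NH_\ell)$. The product $J_NH_\ell$ is $\rho^{j-1}$ times an entire function, bounded on bounded sets uniformly in $\ell$ and $N$.

For $j=0,1$ the function $G$ is uniformly bounded on $S^2$. For $j\ge2$ it continues up to the contours, where (5) gives $|G|\le Cj\,a_1^je^{jt}$. By Lemma 1, these terms contribute at most
$$CA\sum_{j=0}^N(1+j)^2a_1^ja^{N-j}\le CAa^N .$$

It remains to prove $\|\mathcal LF\|\le C(A+M)$ for
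$$F(\rho,\omega)=a^{-N}J_N(\rho)\Big(v(\rho\omega)-\sum_{\ell\le N}H_\ell(\rho)c_\ell(\omega)\Big).$$
On compact subsets of $\mathbb C\setminus\{0\}$, the function $a^{-N}J_NH_\ell$ is at most $Ca^{-\ell}|\rho/a|^{N-\ell}$. Its derivative is at most $1+|N-\ell|$ times this bound. Divide $S^2$ into three sets.

*The set $r>a+\delta$.* Here $F$ is the sum of the terms $\ell>N$. They decay geometrically in $\ell-N$, and contribute at most $CA$.

*The set $r<a-\delta$.* Here the terms $\ell\le N$ decay geometrically in $N-\ell$, and contribute at most $CA$. The term containing $v$ contributes at most $CM(1+N)(1-\delta/a)^N\le CM$.

*The set $E=\{|r-a|\le\delta\}$.* We use the argument of M. Riesz's boundedness lemma for power series [16, Ch. 11]. The map $\rho\mapsto F(\rho,\cdot)\in L^2(E)$ is holomorphic on the disc $|\rho-a|\le3\delta$.

On the part $|\rho|>a$ of this disc, $F$ equals the sum of the terms $\ell>N$, because the two agree for real $\rho>a+\delta$. On the part $|\rho|<a$ we use the definition of $F$. In both parts,
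$$\|F(\rho,\cdot)\|_{L^2(E)}\le\frac{C(A+M)}{\big||\rho|-a\big|}.$$
The circles $|\rho-a|=3\delta$ and $|\rho|=a$ cross transversally at two points $\rho_\pm$. Hence $(\rho-\rho_+)(\rho-\rho_-)F$ is bounded in $L^2(E)$ by $C(A+M)$ on the boundary of the disc. By the maximum principle the same bound holds inside, so
$$\|F(\rho,\cdot)\|_{L^2(E)}\le C(A+M)\qquad\text{on }|\rho-a|=2\delta.$$
Cauchy's formula on this circle and Minkowski's inequality now bound $F$ and $\partial_\rho F$ at $\rho=r(\omega)$ in $L^2(E)$. ∎

#### Continuation from $\lambda=0$ to $\lambda=1$

For $\lambda_0\in[0,1]$, write
$$u_\lambda=\sum_{n\ge0}(\lambda-\lambda_0)^nu^{(n)},\qquad A_n=A(u^{(n)}),\qquad u^{(-1)}=0 .$$
By Lemma 2 and Cauchy's inequalities, $M(u^{(n)})\le C\eta^{-n}$. Likewise (10) gives $\|b_N^{(n)}\|\le Ca^N\eta^{-n}$. Equation (9) reads
$$c_N^{(n)}=b_N^{(n)}-\frac1{2N+1}\Pi_N\mathcal L\big(J_N(\lambda_0u^{(n)}+u^{(n-1)})\big).$$

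Choose $N_0$ with $2N_0+1\ge4C_0$. For $N<N_0$, Cauchy's inequalities give $a^{-N}\|c_N^{(n)}\|\le C\eta^{-n}$. For $N\ge N_0$ we use Lemma 3. This yields
$$A_n\le\tfrac14(\lambda_0A_n+A_{n-1})+C\eta^{-n},\tag{11}$$
provided that $A_{n-1}$ is finite and, if $\lambda_0\ne0$, that $A_n$ is finite.

At $\lambda_0=0$ the term $\lambda_0A_n$ is absent, so every $A_n$ is finite by induction. Whenever every $A_n$ is finite at $\lambda_0$, (11) gives $A_n\le2C\eta^{-n}$. The Taylor series then converges in the norm $A$ for $|\lambda-\lambda_0|<\eta$. All the Taylor coefficients at any point of that disc therefore have finite norm.

Since $\eta$ does not depend on $\lambda_0$, finitely many steps reach $\lambda=1$. Thus $A(u)<\infty$ and $R\le a$. Letting $a\downarrow a_*$ proves Theorem 1. ∎

### 3.2 Theorem 2: divergence inside the sphere of radius $a_*$

Fix a pair $e$ with $m(e)=a_*$, and numbers $R<a_0<a<a'$. It suffices to find a contour for $e$ on which $|Z_e|<a'$. We regard $r$, $\omega$ and $g$ as entire functions of $\theta$.

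On the real circle, $g\cdot\omega=r>0$. The values of $g$ therefore do not lie on one line through the origin, since $\omega$ is somewhere orthogonal to any given line. Consequently $g\times p\not\equiv0$. Also $g\cdot d\not\equiv0$, apart from at most one pair $\pm d$. This is the pair excluded in case 3.

#### The boundary condition at complex points

Let $\Omega$ be the union of those components of $\{|r|e^{-|t|}>a\}$ that meet the real circle. It is invariant under $\theta\mapsto\bar\theta$.

Each $c_\ell\circ\omega_e$ is a trigonometric polynomial of degree at most $\ell$. Bernstein's inequality therefore gives $|c_\ell|\le C(a_0e^{|t|})^\ell$. By (1), the series (2) at $\rho=r(\theta)$ converges locally uniformly on $\Omega$, and its sum is bounded by
$$C|e^{ikr}|\sum_{m\ge0}\frac{(ka_0e^{|t|})^m}{m!}\sum_{\ell\ge m}\Big(\frac{a_0e^{|t|}}{|r|}\Big)^{\ell-m}\le C|e^{ikr}|\exp(ka_0e^{|t|}).\tag{12}$$
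The same applies to the Cartesian derivatives of $u$, whose radii of convergence are at most $R$.

The boundary condition is $U=0$, $g\times U=0$ or $g\cdot\operatorname{grad}U=0$ in cases 1, 2 and 3 respectively. It holds for the sums of these series at the real points of $\Omega$, and hence throughout $\Omega$. Put
$$\Psi=r\,(d\cdot\omega-1).$$
In case 1, (12) gives
$$|e^{ik\Psi}|\le C\exp(ka_0e^{|t|}).$$
In cases 2 and 3 the right side acquires the factor $|g|/|g\times p|$ or $|g|/|g\cdot d|$. These involve nonzero trigonometric polynomials, so the factor is at most $e^{C|t|}$ for large $|t|$.

Apply the estimate at both $\theta$ and $\bar\theta$, and use $\Psi(\bar\theta)=\overline{\Psi(\theta)}$. For large $t$ we find
$$|\operatorname{Im}\Psi|\le a_0e^t+Ct\qquad\text{on }\Omega .\tag{13}$$

#### Construction of the contour

Either $d\cdot\omega_e\equiv0$, or $|d\cdot\omega_e|\to\infty$ uniformly as $t\to\infty$. In both cases $|\Psi|\ge|r|>ae^t$ on $\Omega$ for large $t$. Since $a>a_0$, (13) provides $T>0$ and $c>0$ such that
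$$|\operatorname{Re}\Psi|\ge c|r|=ca\,e^{v+t}\quad\text{on }\Omega\cap\{t>T\},\qquad v:=\log(|Z_e|/a).\tag{14}$$

On this set both $v$ and $|\operatorname{Re}\Psi|$ are positive and harmonic. Moreover $v=0$ on its boundary, except where $t=T$. For $\varepsilon>0$, (14) shows that $v-\varepsilon|\operatorname{Re}\Psi|\to-\infty$ as $t\to\infty$. The maximum principle bounds this difference above, independently of $\varepsilon$. Hence $v$ is bounded.

Extend $v$ by zero outside $\Omega$. It is then a bounded subharmonic function on $t>T$. In the variable $e^{i\theta}$ it extends subharmonically across the origin.

No circle $t=\text{const}$ with $t$ large lies in $\Omega$. On such a circle $\operatorname{Re}\Psi$ would have one sign, and modulus at least $cae^t$. This is impossible, because the mean of the periodic entire function $\Psi$ does not depend on $t$. Thus $v$ vanishes somewhere on every such circle.

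We now use the Beurling–Nevanlinna theorem [17, §4.5]. It states that if a subharmonic function on the unit disc is at most 1, and has non-positive infimum on each circle about the origin, then it is at most $C|\zeta|^{1/2}$ at $\zeta$. It follows that $v\le Ce^{-t/2}$.

Consequently the set
$$K=\{t=0\}\cup\big(\Omega\cap\{t\ge0,\ |Z_e|\ge a'\}\big)$$
is compact. It is disjoint from the closed set
$$K'=\{t\ge0,\ |Z_e|\ge a'\}\setminus\Omega .$$
Take a neighbourhood of $K$ with polygonal boundary whose closure misses $K'$. The upper boundary curve of the component containing the real circle is a contour. It avoids $K\cup K'$, so $|Z_e|<a'$ on it.

Hence $a_*\le R$. Together with Theorem 1, this proves Theorem 2. ∎

### 3.3 Theorem 3: crossed gratings

The grating problem has a unique solution for every $k$; see [18] for the singly periodic case. We recall the proof of uniqueness, which is the same here. For a solution with no incident wave, conservation of energy removes the amplitudes with $\gamma_\xi>0$. The Rellich identity with multiplier $\partial_z\bar u$ then gives $\int\nu_3|\partial_\nu u|^2=0$ over one period of the surface. Since $\nu_3>0$, the Cauchy data vanish and $u=0$.

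#### Convergence

Suppose that $z_*<b<\min f$, and translate vertically so that $b=0$. For a small $\varepsilon>0$, the set $\Omega_{-2\varepsilon}$ is bounded and contains the real torus. There is therefore a smooth compactly supported function $\chi$ on $\mathbb C^2/\Lambda$, equal to 1 near the real torus, with $\Phi\le-\varepsilon$ on $\operatorname{supp}d\chi$.

Let $\langle\cdot\rangle$ denote the mean over a period. Let $F$ be periodic and entire, and let $0\ne\eta\in\Lambda^*$. Stokes' theorem on the set $\{y+it\eta/|\eta|:\ y\text{ real},\ t\ge0\}$ gives
$$|\langle Fe^{i\eta\cdot y}\rangle|\le C\sup_{\operatorname{supp}d\chi}|F|\,e^{-|\eta||\operatorname{Im}y|}.\tag{15}$$

For $c\in\ell^2$, the series (4) defines a solution $u_c$ in $z>0$. We test its boundary values against the functions
$$V_{\xi'}=e^{-i\xi'\cdot y+\sigma z},\qquad \sigma=(1+|\xi'|^2)^{1/2},\qquad \xi'\in\alpha+\Lambda^*,$$
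by setting
$$(\mathcal Tc)_{\xi'}=\sigma^{-1}\big\langle u_c\,(\partial_z-\nabla f\cdot\nabla_y)V_{\xi'}\big|_{z=f(y)}\big\rangle .$$
Put $\eta=\xi-\xi'$ and $\mu=\sigma+i\gamma_\xi$. The diagonal entries of $\mathcal T$ are $\langle e^{\mu f}\rangle$, and they tend to 1 as $|\xi|\to\infty$. For $\eta\ne0$, integration by parts gives
$$\mathcal T_{\xi'\xi}=\Big(\mu+\frac{\xi'\cdot\eta}{\sigma}\Big)I=\frac{\mu^2-|\eta|^2+1+k^2}{2\sigma}\,I,\qquad I=\Big\langle e^{i\eta\cdot y}\int_0^{f}e^{\mu z}dz\Big\rangle .$$

We have $\mu=|\xi'|-|\xi|+O(1)$, and $\big||\xi'|-|\xi|\big|\le|\eta|$. There are two cases.

- If $|\xi'|\ge|\xi|$, the inner integral is at most $C\exp(|\eta|\max(\operatorname{Re}f,0))$ on $\operatorname{supp}d\chi$. Then (15) gives $|I|\le Ce^{-c|\eta|}$.
- If $|\xi'|<|\xi|$, the same bound follows by a fixed small imaginary shift of $y$, on which $\operatorname{Re}f>0$.

By Schur's test and the factor $1/\sigma$, the operator $\mathcal T$ is the identity plus a compact operator on $\ell^2$. The same calculation shows that testing the incident wave produces an element of $\ell^2$.

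The tests detect every smooth quasi-periodic boundary function. Indeed, suppose that they all vanish on such a function. Its double-layer potential for $\Delta-1$, formed with the quasi-periodic Green's function, then vanishes above the surface. Below the surface the potential decays and has zero normal derivative, so it vanishes there too. The jump relation shows that the function is zero.

By uniqueness for the grating problem, $\mathcal T$ is injective, and hence invertible. We may thus choose $c\in\ell^2$ so that all the tests of $u_c+u^i$ vanish. Then $u_c$ is the scattered field, and $z_c\le b$.

#### Divergence

Let $b>z_c$. We show that $\Omega_b$ is bounded. Write $t=|\operatorname{Im}y|$.

The series (4), taken at $z=f(y)$, converges locally uniformly on $\Omega_b$. By continuation from the real points, its sum there is $-u^i$. Where $\operatorname{Im}f\ge0$ the sum is at most $Ce^{kt}$, whereas
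$$|u^i|\ge e^{\gamma_\alpha\operatorname{Im}f-kt}.$$
Using also the symmetry $y\mapsto\bar y$, we obtain
$$|\operatorname{Im}f|\le C_1(1+t)\qquad\text{on }\Omega_b .\tag{16}$$

Next, there is $c>0$ such that $|\nabla f|\ge c|f|$ wherever $|f|$ is large. To see this, write $f$ as a Laurent polynomial in two exponentials. If the assertion failed, semialgebraic choice [19] would give a curve on which
$$|f|>1/\varepsilon,\qquad|\nabla f|<\varepsilon|f|,$$
with these exponentials given by Puiseux series in the small parameter $\varepsilon$. Then $|dy/d\varepsilon|=O(1/\varepsilon)$, so $d\log f/d\varepsilon$ would be bounded. This contradicts $|f|>1/\varepsilon$.

Suppose that $\Omega_b$ contains a point with $t$ very large. Starting there, solve
$$\frac{dy}{ds}=(1+i)\frac{\overline{\nabla f}}{|\nabla f|^2},\qquad0\le s\le3C_1t .$$
Along this path $f$ increases by $(1+i)s$, and
$$|dy/ds|\le\frac{\sqrt2}{c\,(t+b+s)}<1 .$$
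Thus $\Phi$ increases, and the path stays in $\Omega_b$. Its length is bounded independently of $t$, while $\operatorname{Im}f$ changes by $3C_1t$. For large $t$ this contradicts (16).

Hence $z_*\le z_c$, which completes the proof of Theorem 3. ∎

## 4. Examples

### 4.1 Chebyshev particles and their non-axisymmetric analogues

Let $r=1+\varepsilon P$ with $0<\varepsilon<1$, where $P$ is a real polynomial of degree $n\ge2$. Suppose that $|P|\le1$ on $S^2$, and that $P=\cos n\theta$ on some great circle. Examples are the Chebyshev polynomial $T_n(\omega_3)$ and the sectoral harmonic $\operatorname{Re}(\omega_1+i\omega_2)^n$.

A real trigonometric polynomial of degree at most $n$ that is bounded by 1 has modulus at most $\cosh nt$ at $s+it$ [20, §6.2]. The contours $t=\text{const}$ therefore give an upper bound for $a_*$. On the distinguished circle every contour crosses the ray $s=0$, which gives the same lower bound. In the cases of Theorem 2,
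$$R=\min_{t>0}\,(1+\varepsilon\cosh nt)\,e^{-t},$$
and the minimum is attained at
$$e^{nt}=\frac{1+\sqrt{1+(n^2-1)\varepsilon^2}}{(n-1)\varepsilon}.$$
If $P$ attains the value $-1$, as it does here, the inscribed radius is $1-\varepsilon$. The Rayleigh hypothesis therefore ceases to hold at $\varepsilon\approx0.265$, $0.167$ and $0.122$ for $n=2$, $3$ and $4$ respectively.

### 4.2 The doubly sinusoidal grating

Let $f=h(\cos y_1+\cos y_2)$ with $h>0$. Comparison of power series gives
$$\cosh t_1+\cosh t_2\le1+\cosh\sqrt{t_1^2+t_2^2}.$$
Hence $\Phi\le h(1+\cosh t)-t$ where $|\operatorname{Im}y|=t$, with equality on the ray $y=(it,0)$. Minimizing over $t$ gives
$$z_*=h+\sqrt{1+h^2}-\operatorname{arsinh}(1/h).$$
Since $\min f=-2h$, the limiting amplitude solves
$$3h+\sqrt{1+h^2}=\operatorname{arsinh}(1/h),\qquad\text{that is,}\qquad 2h=0.592\ldots$$
This is the value obtained in [7]. Theorem 3 proves it for every frequency and every angle of incidence.

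## 5. Discussion

### 5.1 Independence of the frequency and the boundary condition

The boundary condition enters (9) only through the coefficients of $\mathcal L$. The frequency enters only through factors that are bounded uniformly in the degree. This explains why the same number $a_*$ governs all three problems.

On a contour $t=\text{const}$ with $t$ small, $|r|$ differs from its value at $t=0$ by $O(t^2)$. Therefore $a_*<\max r$. Theorem 1 thus gives a computable shell inside the circumscribing sphere in which the expansion is always valid.

### 5.2 Cases not decided

For general analytic $r$ we have proved only $R\le a_*$. We have not decided the borderline cases $a_*=\min r$ and $z_*=\min f$. Divergence has been proved on whole spheres of radius less than $R$, which does not exclude convergence on part of such a sphere. For gratings we have treated only the sound-soft condition, and penetrable scatterers have not been considered.

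## 6. Conclusions

For a star-shaped obstacle whose radial function is a finite sum of spherical harmonics, the radius of convergence of the outgoing multipole series is the geometric quantity (3). It is the largest of the planar quantities attached to the central sections. This holds for sound-soft obstacles and perfect conductors under every plane wave, and for sound-hard obstacles with at most two exceptional directions. Comparing this radius with the inscribed radius decides the Rayleigh hypothesis, apart from the case of equality. Theorem 3 does the same for sound-soft crossed gratings with trigonometric polynomial profiles.

## References

1. Lord Rayleigh. On the dynamical theory of gratings. *Proc. R. Soc. Lond. A* 79:399–416, 1907.
2. R. Petit and M. Cadilhac. Sur la diffraction d'une onde plane par un réseau infiniment conducteur. *C. R. Acad. Sci. Paris B* 262:468–471, 1966.
3. R. F. Millar. On the Rayleigh assumption in scattering by a periodic surface. II. *Proc. Cambridge Philos. Soc.* 69:217–225, 1971.
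4. R. F. Millar. Singularities and the Rayleigh hypothesis for solutions to the Helmholtz equation. *IMA J. Appl. Math.* 37:155–171, 1986.
5. P. M. van den Berg and J. T. Fokkema. The Rayleigh hypothesis in the theory of reflection by a grating. *J. Opt. Soc. Am.* 69:27–31, 1979.
6. R. Kangro, U. Kangro and R. Nicolaides. Extendability of solutions of Helmholtz's equation to the interior of a two-dimensional scatterer. *Quart. Appl. Math.* 58:591–600, 2000.
7. N. R. Hill and V. Celli. Limits of convergence of the Rayleigh method for surface scattering. *Phys. Rev. B* 17:2478–2481, 1978.
8. A. G. Kyurkchan, B. Yu. Sternin and V. E. Shatalov. Singularities of continuation of wave fields. *Phys. Usp.* 39:1221–1242, 1996.
9. M. Majić, F. Gray, B. Auguié and E. C. Le Ru. Electrostatic limit of the T-matrix for electromagnetic scattering: exact results for spheroidal particles. arXiv:1706.04040, 2017.
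10. J. Zhang and J. Lai. Spectral convergence of the multipole expansion method for acoustic scattering in three dimensions. arXiv:2608.26884, 2026.
11. O. Costin, R. D. Costin, M. K. Drake, G. V. Dunne and C. Ogle. On the properties of the potential and the spherical harmonic expansions for general planets. arXiv:2611.00389, 2026.
12. P. C. Waterman. New formulation of acoustic scattering. *J. Acoust. Soc. Am.* 45:1417–1429, 1969.
13. D. Colton and R. Kress. *Integral Equation Methods in Scattering Theory*. Wiley, 1983.
14. C. B. Morrey. *Multiple Integrals in the Calculus of Variations*. Springer, 1966.
15. D. Kinderlehrer, L. Nirenberg and J. Spruck. Regularity in elliptic free boundary problems I. *J. Analyse Math.* 34:86–119, 1978.
16. R. Remmert. *Classical Topics in Complex Function Theory*. Springer, 1998.
17. T. Ransford. *Potential Theory in the Complex Plane*. Cambridge University Press, 1995.
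18. A. Kirsch. Diffraction by periodic structures. In *Inverse Problems in Mathematical Physics*, Lecture Notes in Physics 422, pp. 87–102. Springer, 1993.
19. J. Bochnak, M. Coste and M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
20. R. P. Boas. *Entire Functions*. Academic Press, 1954.
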